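\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textit{(\roman*)}}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Nc}{\mathcal N}
\newcommand{\an}{\mathrm{an}}
\newcommand{\ov}{\overline}

\newtheorem{theointro}{Theorem}
\renewcommand{\thetheointro}{\Alph{theointro}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{art}[lemma]{}

\begin{document}

\title[Maxima of Green functions and intersection numbers]
{Maxima of Green functions and arithmetic intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai and Gubler extended the arithmetic intersection numbers of Yuan--Zhang and
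Burgos--Kramer to adelic base curves, with singular metrics at all places. We give
a short proof of their two extension theorems in the original generality. The main
observation is that the maximum of a singular Green function and a model Green
function of faster growth is again a model Green function. The relative energy
formula then follows from one monotone limit, without a local theory of the energy.
Guo's formula for the total Monge--Amp\`ere mass is reproved along the way.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In Arakelov theory, the height of a variety is an intersection number of metrized
line bundles. The natural metrics on moduli spaces degenerate at the boundary, so
one needs such numbers for singular metrics on varieties which are not proper.

\subsection{Arakelov theory for singular metrics}
On a projective variety over a number field, Zhang \cite{Zha} defined intersection
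numbers for uniform limits of semipositive model metrics. Chen and Moriwaki
\cite{CM20,CM21,CM24} replaced the number field by an adelic curve, which is a
field with a measured family of absolute values. In another direction, Yuan and
Zhang \cite{YZ} treated quasi-projective varieties by allowing errors which are
small multiples of a boundary divisor. Their numbers require arithmetic nefness.
Burgos and Kramer \cite{BK} relaxed this at the archimedean places by adding a
relative energy to the height for a nef reference metric.

\subsection{The approach of Cai and Gubler}
Cai and Gubler \cite{CG} carried out both extensions over an adelic curve and at
all places. For the first one, they complete abstract divisorial spaces. For the
second one, they define the intersection number by the energy formula. They must
then prove that the mixed energy is symmetric, monotone, continuous along
decreasing sequences and transitive. This is done locally in \cite[\S 9]{CG} and
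globally in \cite[\S 10]{CG}, and the result is compared with the first extension
in \cite[\S 11]{CG}. The tools include integration by parts for singular metrics,
simultaneous approximation of two Green functions on the same model divisors, and
Guo's mass formula \cite{Guo}.

\subsection{Goals}
We prove the same theorems without these tools. There are two ideas.

The first is Lemma \ref{truncation}: cutting off a singular Green function by a
model Green function of faster growth gives a \emph{model} Green function. The
proof is the same at archimedean, non-archimedean and trivial places. It shows at
once that the nef cones are stable under maxima and that, on a suitable open
subset, nef divisors are strongly nef. One more maximum gives the mass formula.

The second is to define the extended number as a decreasing limit of global
intersection numbers. It is then symmetric by construction, so we only have to
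compute how it changes in one variable. The mixed energy is the telescoping sum of
these changes.

Several ingredients are borrowed. The estimate in Lemma \ref{extension} is that of
\cite[Proposition 4.1.1]{YZ}, with a nef boundary divisor as in \cite{CG}. The
cut-offs in Section \ref{sec:extension} are standard in pluripotential theory
\cite{GZ} and occur in \cite{BK,CG}; iterated limits of them are used for the local
energy in \cite[Theorem 9.10]{CG}. Extending a pairing by monotonicity is the
method of Boucksom and Jonsson \cite{BJ} over trivially valued fields. For such
fields, the argument of Lemma \ref{max} is noted in \cite[Remark 9.8]{CG}. Our
proof of the mass formula adapts Taylor's comparison argument on $\mathbb C^n$
\cite{Tay}.

We rely on the theory for projective varieties, recalled in Section
\ref{sec:projective}, and on the local Monge--Amp\`ere operator for continuous
functions, recalled in \ref{MA}. Both are also inputs of \cite{CG}. From \cite{CG}
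itself we take only the setting.

\subsection{Notation and terminology}
We fix a proper adelic curve $S=(K,\Omega,\mathcal A,\nu)$ with the standing
assumptions of \cite{CG}: the archimedean absolute values are normalized, $\nu$
takes a value other than $0$ and $\infty$, and $K$ is countable or $\mathcal A$ is
discrete. Varieties are geometrically integral, separated and of finite type over
$K$. Divisors are $\Q$-Cartier. \emph{The letters $c,c',c_n$ always denote
integrable real functions on $\Omega$}, and $\varepsilon,\delta$ are positive
rational numbers. Inequalities are required at every $\omega\in\Omega$.

\subsubsection*{Proper varieties}
An \emph{adelic divisor} $\ov A=(A,a)$ on a proper variety $X$ is a divisor with an
$S$-bounded, $S$-measurable family $a=(a_\omega)$ of continuous Green functions
\cite[\S 6.1]{CM20}. Then $(A,a+f)$ is adelic as well if $f$ is an $S$-measurable
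family of continuous functions on the spaces $X_\omega^\an$ with $|f|\le c$.
Measurability is tested point by point, so it is preserved by maxima and pointwise
limits. \emph{Principal} divisors are the rational multiples of the pairs
$(\operatorname{div}s,-\log|s|)$ with $s\in K(X)^\times$.

A \emph{Fubini--Study Green function} for $A$ at $\omega$ is a function
\begin{equation}\label{FS}
\tfrac1m\max_i\,(\log|s_i|+\lambda_i),
\end{equation}
where $\lambda_i\in\R$ and the $s_i$ are finitely many global sections generating
$\OO(mA_\omega)$, viewed as rational functions. At a real place, we work over
$\mathbb C$ with conjugation invariant functions. We call $\ov A$
\emph{semipositive} if every $a_\omega$ is a uniform limit of Green functions which
are smooth with semipositive curvature ($\omega$ archimedean), of the form
\eqref{FS} ($\omega$ trivial), or induced by nef models (all other $\omega$). Then
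$A$ is nef. Differences of semipositive adelic divisors are \emph{integrable}.

A semipositive $\ov A$ is \emph{$S$-ample} if $A$ is ample and the quotients
$(\ov A^{\dim Y+1}\mid Y)_S/\deg_A(Y)$, for $Y\subset X$ integral and closed, have
a positive lower bound. A semipositive $\ov A$ is \emph{nef} if
$\ov A+\frac1n\ov H$ is $S$-ample for some $S$-ample $\ov H$ and all $n\ge1$. If
$X$ is not projective, this is required on its projective birational modifications.

\subsubsection*{Arbitrary varieties}
A \emph{model divisor} of a variety $U$ is an adelic divisor on a proper model of
$U$, up to pull-back to higher models. We write $(A,a)\ge0$ if $A\ge0$ and $a\ge0$.
A \emph{weak boundary divisor} is an integrable model divisor $\ov W\ge0$ with
$W|_U=0$. The conditions $-\varepsilon\ov W\le\ov A\le\varepsilon\ov W$ define the
\emph{$\ov W$-topology}. A \emph{compactified divisor} $\ov D=(D,g)$ is given by a
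sequence of model divisors $(A_n,a_n)$ which is Cauchy for some $\ov W$, modulo
null sequences. Here $D=\lim A_n$ is its \emph{geometric divisor} in the completion
of \cite{YZ}, and $g=\lim a_n$ is a Green function for $D|_U$.

We call $\ov D$ \emph{strongly relatively nef} if the $\ov A_n$ can be chosen
semipositive. We call it \emph{strongly arithmetically nef} if they can be chosen
nef, with $\ov W$ a difference of nef model divisors. Differences of the latter are
\emph{arithmetically integrable}. Finally, $\ov D$ is \emph{relatively nef} (resp.\
\emph{arithmetically nef}) if there is $\ov H$ such that $\ov H$ and all
$\ov D+\frac1n\ov H$ have the corresponding strong property. This is the explicit
form of the closure for the finite subspace topology used in \cite{CG}. Pull-back
and base change are performed on Cauchy sequences, after adding a principal divisor
if necessary. Cycles are pushed forward to the closures of their images.

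Let $d=\dim U$. For $j=0,\dots,d$, let $\ov D_j=(D_j,g_j)$ and
$\ov D{}_j'=(D_j,g_j')$ be relatively nef with the same geometric divisor. Assume
that $g_j'$ is \emph{more singular} than $g_j$, which means $g_j'\le g_j+c$ for
some $c$ \cite[Definition 10.1]{CG}. The \emph{mixed relative energy}
$E(\mathbf g,\mathbf g')$ is
\[
\sum_{j=0}^d\int_\Omega\int_{U_\omega^\an}(g_j'-g_j)\,
\bigwedge_{i<j}c_1(\ov D{}_i')\wedge\bigwedge_{i>j}c_1(\ov D_i)\;\nu(d\omega).
\]
The measures are those of \cite[\S 3.6.7]{YZ}. In the strongly relatively nef case
they are the vague limits of the measures of approximating model divisors, and in
general they are defined by multilinearity. We will see in \ref{energy} that
$E(\mathbf g,\mathbf g')$ is a well-defined element of $\R\cup\{-\infty\}$.

\subsection{Main results}
The first result is \cite[Theorems A and 7.22]{CG}.

\begin{theointro}\label{thmA}
There is exactly one way to assign a real number $(\ov D_0\cdots\ov D_k\mid Z)_S$
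to all varieties $U$, all $k$-cycles $Z$ on $U$ and all arithmetically integrable
$\ov D_0,\dots,\ov D_k$ such that:
\begin{enumerate}
\item it depends on $\ov D_j$ only through the isometry class of the metrized
$\Q$-line bundle $\ov L_j=\OO_U(\ov D_j)$;
\item it is symmetric and multilinear in the $\ov D_j$, and linear in $Z$;
\item $(\varphi^*\ov L_0\cdots\varphi^*\ov L_k\mid Z')_S
=(\ov L_0\cdots\ov L_k\mid\varphi_*Z')_S$ for every morphism
$\varphi\colon U'\to U$ and every $k$-cycle $Z'$ on $U'$;
\item it is unchanged by algebraic extensions of $K$;
\item for proper $U$, it is the number of Chen and Moriwaki;
\item if strongly arithmetically nef $\ov D_{j,n}$ converge to $\ov D_j$ in some
$\ov W$-topology, then it is the limit of
$(\ov D_{0,n_0}\cdots\ov D_{k,n_k}\mid Z)_S$ as $n_0,\dots,n_k\to\infty$.
\end{enumerate}
Moreover, $(\ov D_0\cdots\ov D_d\mid U)_S\ge0$ if $\ov D_1,\dots,\ov D_d$ are
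arithmetically nef and $\ov D_0$ is arithmetically nef or effective.
\end{theointro}

Call $(D,g)$ \emph{admissible} if it is relatively nef and if there is an
arithmetically nef $(D,h)$ with the same geometric divisor. The second result is
\cite[Theorem 11.3]{CG}. For $Z=U$ and equal factors, it gives the heights of
\cite[Theorem B]{CG}.

\begin{theointro}\label{thmB}
There is exactly one way to assign
$(\ov D_0\cdots\ov D_k\mid Z)_S\in\R\cup\{-\infty\}$ to all varieties $U$, all
effective $k$-cycles $Z$ and all admissible $\ov D_0,\dots,\ov D_k$ such that:
\begin{enumerate}[label=\textit{(\alph*)}]
\item properties (i)--(iv) hold, for non-negative coefficients and with the
convention $0\cdot(-\infty)=0$;
\item for arithmetically nef divisors, it is the number from Theorem \ref{thmA};
\item if $(D_j,g_j)$ and $(D_j,g_j')$ are admissible and $g_j'$ is more singular
than $g_j$ for $j=0,\dots,d$, then
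\[
\bigl((D_0,g_0')\cdots(D_d,g_d')\mid U\bigr)_S
=\bigl((D_0,g_0)\cdots(D_d,g_d)\mid U\bigr)_S+E(\mathbf g,\mathbf g').
\]
\end{enumerate}
\end{theointro}

Theorem \ref{thmA} is proved in Section \ref{sec:pairing}, and Theorem \ref{thmB}
in Section \ref{sec:extension}.

\section{Adelic divisors on projective varieties}\label{sec:projective}

In this section, $X$ is a projective variety. We state the known results about
adelic divisors on $X$ which will be used.

\begin{art}[Semipositivity]\label{semipos}
A uniform limit of Fubini--Study Green functions for $A$ is semipositive. If $A$ is
ample, the converse holds; see \cite[Theorems 7.1 and 7.8]{BE} and
\cite[Theorem 3.2.19]{CM21}. For ample $A$, this is also the semipositivity of Chen
and Moriwaki, so their theory applies to all integrable adelic divisors.
\end{art}

\begin{art}[Intersection numbers]\label{CMnumbers}
For integrable $\ov A_0,\dots,\ov A_k$ and a $k$-cycle $Z$, there is a real number
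$(\ov A_0\cdots\ov A_k\mid Z)_S$ with properties (i)--(iv). For an integral closed
$Y\not\subset|A_0|$ of dimension $k$, we have the induction formula
\begin{equation}\label{induction}
(\ov A_0\cdots\ov A_k\mid Y)_S=(\ov A_1\cdots\ov A_k\mid A_0.Y)_S
+\int_\Omega\int_{X_\omega^\an}a_{0,\omega}\,d\mu_\omega\;\nu(d\omega),
\end{equation}
in which both integrands are integrable. Here
$\mu_\omega=c_1(\ov A_1)\wedge\dots\wedge c_1(\ov A_k)\wedge\delta_Y$ has total
mass $A_1\cdots A_k\cdot Y$ and is positive for semipositive factors. See
\cite[Chapter 4]{CM21}, in particular Theorems 4.2.11 and 4.4.9 and Proposition
4.4.4. On a proper variety, the numbers are defined through Chow's lemma and the
projection formula.
\end{art}

\begin{art}[Positivity]\label{positivity}
We use the following results from \cite[\S\S 6.1, 6.4 and 9.1]{CM24}.
\begin{enumerate}[label=\textit{(\alph*)}]
\item If $(A,a)$ is semipositive and $A$ is ample, then $(A,a+c)$ is $S$-ample as
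soon as $\int c\,d\nu$ is large.
\item The sum of a nef and an $S$-ample adelic divisor is $S$-ample. In particular,
the nef adelic divisors form a convex cone.
\item Nefness is preserved by pull-back, and intersection numbers of nef adelic
divisors on effective cycles are non-negative.
\end{enumerate}
The reference assumes $K$ perfect, which is harmless. The geometric components of
an integral $Y$ are conjugate, so they have equal heights and equal degrees. Hence
$S$-ampleness is unaffected by algebraic extensions of $K$. By (b) over a perfect
extension, the same holds for the nefness of a semipositive divisor.
\end{art}

\begin{lemma}\label{increase}
Let $(A,a)$ be nef and $(A,a')$ semipositive. If $a'\ge a+c$ with
$\int c\,d\nu\ge0$, then $(A,a')$ is nef.
\end{lemma}

\begin{proof}
In $((\ov A+\frac1n\ov H)^{\dim Y+1}\mid Y)_S$, replace $a$ by $a'$ in one factor
after the other. By \eqref{induction} with $\ov A_0=(0,a'-a)$, the number does not
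decrease. So $(A,a')+\frac1n\ov H$ is $S$-ample if $\ov A+\frac1n\ov H$ is.
\end{proof}

\section{Potentials}

From now on, $Y$ is an integral closed subscheme of dimension $k$ of a variety $U$,
with generic point $\eta$. We pass to a neighborhood of $\eta$ on which compactified
divisors are simply functions.

\begin{art}[Shrinking]\label{shrink}
Let finitely many compactified divisors be given. After adding principal divisors,
which is unnecessary if $Y=U$, they are trivial on an affine neighborhood $V$ of
$\eta$. Choose a projective model $X$ of $V$ and an effective ample Cartier divisor
$B$ on $X$ whose support contains $X\setminus V$ but not $\eta$. We replace $U$ by
$X\setminus|B|$ and say that $U$ is \emph{small}. We assume that $U$ is small
unless we refer to the original variety.

Fix an integrable function $e\ge0$ on $\Omega$ with $\int e\,d\nu=1$. Using
\eqref{FS} with sections defined over $K$, one of them equal to $1$, and then
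\ref{positivity}(a), we find a nef adelic divisor $(B,b)$ with $b\ge e$. The sets
$\{b_\omega\le t\}$ are compact and exhaust $U_\omega^\an$. To \emph{enlarge} $b$
means to replace it by $Nb+c$ with an integer $N\ge1$ and $c\ge0$.

By a \emph{model} we now mean the normalization in $U$ of a blow-up of $X$ with
center in $|B|$. These are cofinal among all proper models
\cite[I, 5.7.12]{RG}. Each of them carries an ample divisor which is trivial on
$U$, namely a large multiple of $B$ minus the exceptional divisor. As they are
integrally closed in $U$, every morphism $\pi$ between them satisfies
$\pi_*\OO=\OO$.
\end{art}

\begin{definition}
A \emph{potential} is the Green function of a compactified divisor which is trivial
on $U$. It is a real function on $\coprod_\omega U_\omega^\an$. A \emph{model
potential} is one which comes from a model divisor. The divisors of model
potentials $a,a',\dots$ are denoted by $A,A',\dots$. We write
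\begin{align*}
g_n\to g&\quad\text{if $|g_n-g|\le\varepsilon_n(b+c)$ for some $c$ and some
$\varepsilon_n\to0$,}\\
g\sim h&\quad\text{if for every $\varepsilon$ there is $c$ with
$|g-h|\le\varepsilon b+c$.}
\end{align*}
\end{definition}

\begin{lemma}\label{dictionary}
\begin{enumerate}
\item A model potential $a$ satisfies $a\ge-c$ for some $c$ if and only if $A\ge0$.
\item Every potential $f$ satisfies $|f|\le b$ after enlarging $b$.
\item Potentials $g,h$ have the same geometric divisor if and only if $g\sim h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $A\ge0$, we use that the logarithm of the supremum norm of a non-zero global
section is integrable \cite[Theorems 6.1.13 and 6.1.32]{CM20}. Conversely, let
$a\ge-c$ and let $\gamma$ be a local equation of a multiple of $A$. Then $|\gamma|$
is locally bounded at any place, so $\gamma$ has no pole on the normalization of
the model. Thus $\gamma$ is integral over the structure sheaf. It is regular on
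$U$, and hence regular.

(ii) A model potential has $-NB\le A\le NB$ for some $N$, and we apply (i). Any
potential differs from a model potential by at most the Green function of a weak
boundary divisor, which is itself a model potential.

(iii) Choose model potentials $a_n\to g-h$. The geometric divisors agree if and
only if, for every $\varepsilon$, we have $-\varepsilon B\le A_n\le\varepsilon B$
for large $n$. By (i), these inequalities mean $|a_n|\le\varepsilon b+c_n$ for some
$c_n$. This condition is equivalent to $g\sim h$.
\end{proof}

By (i), inequalities between model divisors trivial on $U$ are the same as
inequalities between their potentials. So a compactified divisor trivial on $U$ is
determined by its potential. By (ii), convergence in some $\ov W$-topology is the
relation $g_n\to g$.

\begin{art}\label{cones}
Let $\Rc$ (resp.\ $\Nc$) be the cone of potentials $g$ such that $g_n\to g$ for
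some strongly relatively (resp.\ strongly arithmetically) nef potentials $g_n$. We
have $\Nc\subset\Rc$. Every $c$ lies in $\Rc$, and every $c\ge0$ lies in $\Nc$.

When we shrink for a relatively (resp.\ arithmetically) nef divisor $\ov D$, we
also make its auxiliary divisor $\ov H$ trivial on $U$. Since
$\ov D+\frac1n\ov H\to\ov D$, the potential of $\ov D$ then lies in $\Rc$ (resp.\
$\Nc$).
\end{art}

\section{Maxima of potentials}

In this section, we show that $\Rc$ and $\Nc$ are stable under maxima and consist
of strongly nef potentials. A model potential $a$ is called an \emph{FS potential}
if every $a_\omega$ is a uniform limit of Fubini--Study Green functions for $A$.
The FS potentials are semipositive. They form a cone which contains all $c$ and, by
\ref{semipos}, also $b$.

\begin{lemma}\label{max}
Let $a,a'$ be FS potentials with $A'\le A$, let $\omega\in\Omega$ and $t\in\R$.
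Then $\max(a_\omega,a'_\omega+t)$ is a uniform limit of Fubini--Study Green
functions for $A$, on the model of $a$.
\end{lemma}

\begin{proof}
We may assume that $a_\omega$ and $a_\omega'+t$ are of the form \eqref{FS} with the
same sufficiently divisible $m$. Since $\pi_*\OO=\OO$, spaces of global sections do
not depend on the model. So the sections of $\OO(mA'_\omega)$ are sections of
$\OO(mA_\omega)$, and the maximum is given by the union of the two families.
\end{proof}

\begin{lemma}\label{approx}
Let $g\in\Rc$, $\omega\in\Omega$ and $\varepsilon>0$. There are an FS potential $a$
and $c\ge0$ with
\[
|g-a|\le\varepsilon b+c,\qquad \textstyle\int c\,d\nu\le\varepsilon,\qquad
c(\omega)\le\varepsilon.
\]
If $g\in\Nc$, then $a$ can be chosen nef.
\end{lemma}

\begin{proof}
We approximate three times. First replace $g$ by a strongly nef potential, and then
replace this by a semipositive (resp.\ nef) model potential $a'$. Finally, replace
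$a'$ by $a=a'+\frac1na''$, where $a''$ is a nef model potential with $A''$ ample on
the model of $a'$. Then $A$ is ample, so $a$ is an FS potential by \ref{semipos}.
In each step the error is at most $\delta(b+c')$, where $\delta$ can be made
arbitrarily small while $c'$ stays fixed.
\end{proof}

\begin{lemma}\label{truncation}
Let $a$ be an FS potential and let $g\in\Rc$ satisfy $g\le a-\delta b+c$ for some
$\delta>0$ and $c\ge0$. Then $\max(a,g)$ is an FS potential with divisor $A$. It is
nef if $a$ is nef.
\end{lemma}

\begin{proof}
The function $\max(a,g)-a$ lies between $0$ and $c$. It vanishes where
$\delta b\ge c$, hence near the boundary at every place. Its extension by zero to
the model of $a$ is therefore continuous and $S$-measurable, and $(A,\max(a,g))$ is
an adelic divisor.

Fix $\omega$ and put $t=2c(\omega)/\delta+1$. For $\varepsilon\le\delta/2$, Lemma
\ref{approx} gives an FS potential $a'$ with $|g-a'|\le\varepsilon b+c'$ and
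$c'(\omega)\le\varepsilon$. Then $a'\le a-\frac\delta2b+c+c'$, and so $A'\le A$. At
$\omega$, the functions $\max(a,g)$ and $\max(a,a')$ both equal $a$ where $b\ge t$,
and they differ by at most $\varepsilon(t+1)$ elsewhere. Letting $\varepsilon\to0$
and using Lemma \ref{max}, we see that $\max(a,g)$ is an FS potential. The last
claim follows from Lemma \ref{increase}.
\end{proof}

\begin{proposition}\label{lattice}
Let $g,h\in\Rc$ with $g\sim h$. For every $\varepsilon$, there is an FS potential
between $\max(g,h)$ and $\max(g,h)+4\varepsilon b$. It can be chosen nef if
$h\in\Nc$. In particular, $\max(g,h)\in\Rc$, and $\max(g,h)\in\Nc$ if $h\in\Nc$.
\end{proposition}

\begin{proof}
Take $a,c$ for $h$ from Lemma \ref{approx} and put
$a'=a+2\varepsilon b+(\varepsilon e-c)$. This is an FS potential. If $a$ is nef,
then so is $a'$ by Lemma \ref{increase}. We have
\[
h+\varepsilon b-2c\le a'\le h+4\varepsilon b,
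\qquad g\le h+\tfrac\varepsilon2b+c'
\]
for some $c'$. So Lemma \ref{truncation} applies twice, and $\max(a',g,h)$ has the
required properties.
\end{proof}

Taking $g=h$, we see that $\Rc$ and $\Nc$ are exactly the cones of strongly
relatively nef and of strongly arithmetically nef potentials.

\section{The intersection pairing}\label{sec:pairing}

The following lemma will be used for arithmetic intersection numbers in this
section and for geometric ones in the next.

\begin{lemma}\label{extension}
Let $P$ be a real multilinear function of $r$ semipositive (resp.\ nef) model
potentials which is increasing in each variable. Then $P$ extends to an increasing
multilinear function on $\Rc^r$ (resp.\ $\Nc^r$) such that $g_{j,n}\to g_j$ for all
$j$ implies $P(g_{1,n_1},\dots,g_{r,n_r})\to P(g_1,\dots,g_r)$.
\end{lemma}

\begin{proof}
Suppose that $x_j,y_j\le b$ and $|x_j-y_j|\le\varepsilon b$. Then
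\[
P(y_1,x_2,\dots,x_r)\le P(x_1+\varepsilon b,x_2,\dots,x_r)
\le P(\mathbf x)+\varepsilon P(b,\dots,b).
\]
Changing one variable at a time, we get
\begin{equation}\label{lipschitz}
|P(\mathbf x)-P(\mathbf y)|\le r\varepsilon P(b,\dots,b).
\end{equation}
By Proposition \ref{lattice}, each $g_j$ is a limit of semipositive (resp.\ nef)
model potentials $a_{j,n}$. After enlarging $b$, \eqref{lipschitz} shows that
$P(a_{1,n},\dots,a_{r,n})$ has a limit $P(\mathbf g)$ which does not depend on the
choices. The extension is multilinear. It is increasing, because $g\le g'$ implies
$a_n\le a_n'+\varepsilon_nb$ for approximating sequences, with $\varepsilon_n\to0$
and $b$ large. So \eqref{lipschitz} holds for the extension too, which gives the
last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\ov D_0,\dots,\ov D_k$ be given on the original variety by Cauchy sequences of
nef model divisors $\ov A_{j,n}$. Properties (v) and (vi), together with (iii) for
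open immersions, force
\begin{equation}\label{defA}
(\ov D_0\cdots\ov D_k\mid Z)_S
=\lim_{n\to\infty}(\ov A_{0,n}\cdots\ov A_{k,n}\mid\ov Z)_S,
\end{equation}
where $\ov Z$ is the closure in a common proper model. With (ii), this proves
uniqueness.

To see that \eqref{defA} is a valid definition, we may assume $Z=Y$. The terms on
the right are unchanged by the shrinking in \ref{shrink}, so we may assume that $U$
is small. For nef model potentials, put
\[
P(a_0,\dots,a_k)=(\ov A_0\cdots\ov A_k\mid\ov Y)_S\ge0.
\]
If $a_0\le a_0'$, then $A_0'-A_0$ is effective. By \ref{positivity}(c), both terms
in \eqref{induction} for the first factor $\ov A{}_0'-\ov A_0$ are non-negative.
Thus $P$ is increasing, and Lemma \ref{extension} shows that the limit
\eqref{defA} exists and is independent of the choices. We extend it to differences
by multilinearity, and we keep the notation $P$ for the resulting function on
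$(\Nc-\Nc)^{k+1}$.

Properties (ii)--(iv) pass to the limit from \ref{CMnumbers}, and so does the
vanishing for a principal factor. Two divisors with isometric line bundles have the
same potential after adding principal divisors and shrinking, which proves (i).
Lemma \ref{extension} gives (vi). The positivity statement follows from
\ref{cones}, since $P$ is non-negative and increasing on $\Nc^{k+1}$.

If the original variety is proper, every weak boundary divisor is bounded by some
$(0,c)$. Then $A_{j,n}=D_j$ and $|a_{j,n}-g_j|\le\varepsilon_nc$ for large $n$,
with $\varepsilon_n\to0$. So $\ov D_j$ is a semipositive adelic divisor, and (v)
follows from \eqref{induction} with first factors $(0,a_{j,n}-g_j)$.
\end{proof}

\section{Mixed Monge--Amp\`ere measures}

In this section, we compute how $P$ changes under a bounded change of one
potential. We first recall the local Monge--Amp\`ere operator.

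\begin{art}\label{MA}
Fix $\omega$. Let $u_1,\dots,u_k$ be locally uniform limits on $U_\omega^\an$ of
Fubini--Study Green functions for divisors which are trivial on $U$. By Proposition
\ref{lattice}, this covers all elements of $\Rc$. There is a positive Radon measure
\[
\mu_\omega(\mathbf u)=dd^cu_1\wedge\dots\wedge dd^cu_k\wedge\delta_Y
\]
on $U_\omega^\an$ with the following properties.
\begin{enumerate}[label=\textit{(\alph*)}]
\item It is multilinear and symmetric, and it is zero if some $u_j$ is constant.
\item Its restriction to an open subset depends only on the restrictions of the
$u_j$.
\item Locally uniform convergence of the functions implies vague convergence of the
measures, i.e.\ convergence on continuous functions with compact support.
\item For semipositive Green functions on a model, it is the restriction of the
measure in \eqref{induction}. Its mass is $A_1\cdots A_k\cdot\ov Y$, because that
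measure integrates $b_\omega$ and so does not charge the boundary.
\end{enumerate}
See \cite{BT,Dem} for archimedean places and \cite[\S\S 5.6 and 6.9]{CD} for
non-archimedean ones. At a trivial place, one pushes forward the measure from a
non-trivially valued extension.
\end{art}

The function $\deg(a_1,\dots,a_k)=A_1\cdots A_k\cdot\ov Y$ of semipositive model
potentials is increasing, since the $A_j$ are nef. Lemma \ref{extension} extends it
continuously to $\Rc^k$. The next result is due to Guo \cite{Guo}.

\begin{proposition}\label{mass}
For $\mathbf g\in\Rc^k$ and every $\omega$, the measure $\mu=\mu_\omega(\mathbf g)$
has total mass $\deg(\mathbf g)$.
\end{proposition}

\begin{proof}
By Proposition \ref{lattice}, there are FS potentials with
$0\le a_{j,n}-g_j\le b/n$. The measures $\mu_n=\mu_\omega(\mathbf a_n)$ have mass
$\deg(\mathbf a_n)$ and converge vaguely to $\mu$. Hence
$\mu(U_\omega^\an)\le\deg(\mathbf g)$.

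For $n\ge m$ and $t>0$, consider at $\omega$ the functions
\[
u_j=\max\bigl(a_{j,n}+\tfrac2mb,\ a_{j,m}+\tfrac3mt\bigr).
\]
Since $|a_{j,n}-a_{j,m}|\le b/m$, Lemma \ref{max} shows that $u_j$ is a
semipositive Green function for $A_{j,n}+\frac2mB$. It equals the second entry on
$\{b<t\}$ and the first entry on $\{b>3t\}$. By \ref{MA}, the measure
$\mu_\omega(\mathbf u)$ equals $\mu_n$ plus a positive measure on $\{b>3t\}$, and
it equals $\mu_m$ on $\{b<t\}$. Comparing with its total mass, we get
\[
\mu_m\{b<t\}+\mu_n\{b>3t\}\le\deg(\mathbf a_n+\tfrac2mb),
\]
where $\frac2mb$ is added to every entry. Equivalently,
\[
\mu_m\{b<t\}\le\mu_n\{b\le3t\}+\deg(\mathbf a_n+\tfrac2mb)-\deg(\mathbf a_n).
\]
The set $\{b\le3t\}$ is compact, so
$\limsup_n\mu_n\{b\le3t\}\le\mu(U_\omega^\an)$. Letting first $n$, then $t$ and
then $m$ tend to infinity, we obtain $\deg(\mathbf g)\le\mu(U_\omega^\an)$.
\end{proof}

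We abbreviate
$\int f\,d\mu(\mathbf u)
=\int_\Omega\int_{U_\omega^\an}f_\omega\,d\mu_\omega(\mathbf u)\,\nu(d\omega)$.

\begin{proposition}\label{bounded}
Let $f\in\Rc-\Rc$ with $|f|\le c$, and let $\mathbf u\in\Rc^k$.
\begin{enumerate}
\item The function $\omega\mapsto\int f_\omega\,d\mu_\omega(\mathbf u)$ is
integrable. If $u_{j,n}\to u_j$ in $\Rc$, then
$\int f\,d\mu(\mathbf u_n)\to\int f\,d\mu(\mathbf u)$.
\item If $f\in\Nc-\Nc$ and if $u_j+c_j\in\Nc$ for some $c_j\ge0$, then
$P(f,\mathbf u)=\int f\,d\mu(\mathbf u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition \ref{lattice}, there are integrable model potentials $f_n$ with
$|f_n-f|\le b/n$. In case (ii), we obtain them from nef approximations of the two
terms of $f$.

(i) If the $u_j$ are semipositive model potentials, then the inner integral of $f$
is the pointwise limit of those of the $f_n$, as $b_\omega$ is integrable. So it is
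measurable by \ref{CMnumbers}.

Now let $u_{j,n}\to u_j$. The measures $\mu_\omega(\mathbf u_n)$ converge vaguely
to $\mu_\omega(\mathbf u)$, and their masses converge to its mass by Proposition
\ref{mass}. Choose a continuous function $0\le\chi\le1$ with compact support and
$\int(1-\chi)\,d\mu_\omega(\mathbf u)<\varepsilon$. The same inequality then holds
for $\mathbf u_n$ with $n$ large. Writing $f=\chi f+(1-\chi)f$, we see that the
inner integrals of $f$ converge. They are bounded by $c\cdot\sup_n\deg(\mathbf u_n)$.
Taking model potentials for the $u_{j,n}$ gives integrability, and then dominated
convergence gives the second claim.

(ii) First let the $u_j$ be nef model potentials. Since $|f_n|\le b/n+c$, the
divisor $F_n$ of $f_n$ lies between $-B/n$ and $B/n$. By \eqref{induction} and
\ref{positivity}(c),
\begin{align*}
\Bigl|P(f_n,\mathbf u)-\int f\,d\mu(\mathbf u)\Bigr|
&=\Bigl|(u_1\cdots u_k\mid F_n.\ov Y)_S+\int(f_n-f)\,d\mu(\mathbf u)\Bigr|\\
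&\le\frac1n\Bigl((u_1\cdots u_k\mid B.\ov Y)_S+\int b\,d\mu(\mathbf u)\Bigr).
\end{align*}
Letting $n\to\infty$ proves the formula in this case. By (i) and the continuity of
$P$, it holds for all $\mathbf u\in\Nc^k$. In general, we write
$u_j=(u_j+c_j)-c_j$ and use multilinearity and \ref{MA}(a).
\end{proof}

\begin{art}[The energy]\label{energy}
Let $g\sim g'$ in $\Rc$ with $g'\le g+c$. Choose $0\le c_1\le c_2\le\cdots$ with
$g-g'\le b/n+c_n$. Then $g'-g$ is the decreasing pointwise limit of the functions
$\max(g',g-c_n)-g$. By Proposition \ref{lattice}, we can apply Proposition
\ref{bounded}(i) to them. So the inner integral of $g'-g$ is measurable in
$\omega$. It is at most $c\deg(\mathbf u)$, and hence
$\int(g'-g)\,d\mu(\mathbf u)$ is defined in $\R\cup\{-\infty\}$. For $k+1$ such
pairs, we put
\[
E(\mathbf g,\mathbf g')=\sum_{j=0}^k\int(g_j'-g_j)\,
d\mu(g_0',\dots,g_{j-1}',g_{j+1},\dots,g_k).
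\]

For $Y=U$, this is the energy on the original variety. Indeed, the measure of
strongly relatively nef divisors there is a vague limit of measures whose masses
tend to $\deg$. So its mass is at most $\deg$, and by Proposition \ref{mass} all of
it lies on the small open subset. By multilinearity, the measures of relatively nef
divisors are also concentrated on this subset.
\end{art}

\section{The extension to relatively nef divisors}\label{sec:extension}

In this section, we prove Theorem \ref{thmB}. We call $\mathbf g\in\Rc^{k+1}$
\emph{admissible} if for every $j$ there is $h_j'\in\Nc$ with $g_j\sim h_j'$.

\begin{definition}
A \emph{cut-off} for $\mathbf g$ consists of $\mathbf h\in\Nc^{k+1}$ and
$0\le c_1\le c_2\le\cdots$ such that for all $j$ we have $g_j\sim h_j$,
$g_j\le h_j$ and
\[
g_j^n:=\max(g_j,h_j-c_n)\to g_j.
\]
\end{definition}

Every admissible $\mathbf g$ has a cut-off. Indeed, $h_j=\max(g_j,h_j')$ lies in
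$\Nc$ by Proposition \ref{lattice}. If we choose $c_n$ with $h_j-g_j\le b/n+c_n$,
then $0\le g_j^n-g_j\le b/n$. In the same way, finitely many admissible tuples with
the same geometric divisors have a common cut-off.

Again by Proposition \ref{lattice}, we have $g_j^n+c_n=\max(g_j+c_n,h_j)\in\Nc$. So
$P$ can be evaluated on the $g_j^n$. Note also that $-c_n\le g_j^n-h_j\le0$.

\begin{proposition}\label{main}
For admissible $\mathbf g$, the limit
\[
I(\mathbf g)=\lim_{n\to\infty}P(g_0^n,\dots,g_k^n)\in\R\cup\{-\infty\}
\]
exists and is independent of the cut-off. It equals $P(\mathbf g)$ if
$\mathbf g\in\Nc^{k+1}$. If $\mathbf g'\in\Rc^{k+1}$ satisfies $g_j'\sim g_j$ and
$g_j'\le g_j+c$ for all $j$, then
\begin{equation}\label{formula}
I(\mathbf g')=I(\mathbf g)+E(\mathbf g,\mathbf g').
\end{equation}
\end{proposition}

\begin{proof}
In the first two steps, we fix $(\mathbf h,(c_n))$ and consider only tuples for
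which this is a cut-off. This is a condition on each entry separately, and
$\mathbf h$ satisfies it with $h_j^n=h_j$.

\smallskip\noindent
Step 1: \emph{The limit exists, and it is $P(\mathbf g)$ for
$\mathbf g\in\Nc^{k+1}$.}

Proposition \ref{bounded}(ii) gives
\begin{equation}\label{key}
P(g_0^{n_0},\dots,g_k^{n_k})=P(h_0,g_1^{n_1},\dots,g_k^{n_k})
+\int(g_0^{n_0}-h_0)\,d\mu(g_1^{n_1},\dots,g_k^{n_k}).
\end{equation}
So the left side is decreasing in $n_0$ and, by symmetry, in every $n_j$. Hence the
limit exists, and the indices may tend to infinity in any order. If
$\mathbf g\in\Nc^{k+1}$, then $g_j^n\in\Nc$ by Proposition \ref{lattice}, and the
continuity of $P$ gives $I(\mathbf g)=P(\mathbf g)$.

\smallskip\noindent
Step 2: \emph{Formula \eqref{formula} holds.}

In \eqref{key}, let first $n_1=\dots=n_k\to\infty$ using Proposition
\ref{bounded}(i), and then $n_0\to\infty$ using monotone convergence. We get
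\[
I(g_0,g_1,\dots,g_k)=I(h_0,g_1,\dots,g_k)+\int(g_0-h_0)\,d\mu(g_1,\dots,g_k).
\]
The same holds for $g_0'$ in place of $g_0$. In
$g_0'-h_0=(g_0-h_0)+(g_0'-g_0)$, both summands are bounded above by $|c|$, so their
integrals add in $\R\cup\{-\infty\}$. Therefore
\[
I(g_0',g_1,\dots,g_k)=I(g_0,g_1,\dots,g_k)+\int(g_0'-g_0)\,d\mu(g_1,\dots,g_k).
\]
As $P$ is symmetric, this formula holds in each variable. Replacing $g_j$ by $g_j'$
for $j=0,\dots,k$ in turn gives \eqref{formula}.

\smallskip\noindent
Step 3: \emph{The limit is independent of the cut-off.}

By Steps 1 and 2, the limit for $(\mathbf h,(c_n))$ is
\begin{equation}\label{reference}
I(\mathbf g)=P(\mathbf h)+E(\mathbf h,\mathbf g).
\end{equation}
Let $\tilde{\mathbf h}$ belong to a second cut-off. We apply Steps 1 and 2 with a
common cut-off for $\mathbf g$, $\mathbf h$ and $\tilde{\mathbf h}$. The resulting
limit for $\mathbf g$ equals both $P(\mathbf h)+E(\mathbf h,\mathbf g)$ and
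$P(\tilde{\mathbf h})+E(\tilde{\mathbf h},\mathbf g)$. Since any $\mathbf g,\mathbf g'$
as in the statement have a common cut-off, this finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $\ov D_0,\dots,\ov D_k$ be admissible on the original variety. We shrink around
$\eta$ for these divisors and for their arithmetically nef references, as in
\ref{shrink} and \ref{cones}. By Lemma \ref{dictionary}(iii), the potentials form
an admissible tuple $\mathbf g$. We define
\[
(\ov D_0\cdots\ov D_k\mid Y)_S=I(\mathbf g)
\]
and extend linearly to effective cycles. A cut-off remains a cut-off if we shrink
further, or if we add the same principal potential to $g_j$ and $h_j$. Neither
operation changes $P$. So the number is well defined and satisfies (i).

Symmetry is clear from the definition of $I$. Multilinearity follows from
\eqref{reference}, whose right side is multilinear in the pairs $(h_j,g_j)$.
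Properties (b) and (c) follow from Proposition \ref{main} and \ref{energy}.

For (iii), let $Z'$ be integral with generic point $\eta'$. We shrink $U$ around
$\varphi(\eta')$ and choose a cut-off; its construction does not involve the
dimension of the cycle. Its pull-back is a cut-off for $\varphi^*\mathbf g$ on a
small neighborhood of $\eta'$. We apply Theorem \ref{thmA}(iii) to the $g_j^n$ and
let $n\to\infty$. In the same way, (iv) follows from Theorem \ref{thmA}(iv), since
cut-offs are preserved by base change.

It remains to prove uniqueness. By (ii) and (iv), we may assume that $Z$ is a
geometrically integral subvariety. By (iii) for closed and open immersions, we may
then assume that $Z=U$ and that $U$ is small. Now (b) and (c) force the value
\eqref{reference}. For equal factors we can take equal $h_j$, so this argument also
gives the uniqueness of the heights in \cite[Theorem B]{CG}.
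\end{proof}

\end{document}
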